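\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\sumst}{\sideset{}{^*}\sum}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}

\title[A short proof of the Mazur--Rubin--Stein conjecture]{Expansions at cusps and a short proof of the Mazur--Rubin--Stein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Diamantis, Hoffstein, K{\i}ral and Lee on partial averages of modular symbols. All levels are treated by one argument, and the additional factor that their error term carries at levels which are not square-free is removed.
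\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In order to predict how the rank of an elliptic curve grows in abelian extensions of $\QQ$, B.~Mazur and K.~Rubin investigated the statistics of its modular symbols (see \cite{MR}). This paper concerns a conjecture that they made with W.~Stein, recorded as Conjecture~1.1 in \cite{PR}.

Write $e(z)=e^{2\pi i z}$, and let
\[
f(z)=\sum_{n\ge1}a(n)e(nz),\qquad a(1)=1,
\]
be a weight $2$ newform for $\Gamma_0(q)$. Its modular symbols at $r\in\QQ$ are
\[
\langle r\rangle^+=2\pi\int_{i\infty}^r\Re(if(z)\,dz),\qquad
\langle r\rangle^-=2\pi i\int_{i\infty}^r\Re(f(z)\,dz),
\]
and their partial averages are
\[
G_M^{\pm}(x)=\frac1M\sum_{0\le a\le Mx}\Big\langle\frac aM\Big\rangle^{\pm}
\qquad (M\in\NN,\ 0\le x\le1).
\]

\begin{con}[Mazur, Rubin, Stein]\label{conj}
As $M\to\infty$, the averages $G_M^{\pm}(x)$ tend to $g^\pm(x)$, where
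\[
g^+(x)=\frac1{2\pi}\sum_{n\ge1}\frac{a(n)\sin(2\pi nx)}{n^2},\qquad
g^-(x)=\frac1{2\pi i}\sum_{n\ge1}\frac{a(n)(\cos(2\pi nx)-1)}{n^2}.
\]
\end{con}

Petridis and Risager \cite{PR} obtained this on average over $M$ for square-free $q$, and moments over all numerators for prime $M$ were studied in \cite{BFKMMS}. The full conjecture is a theorem of Diamantis, Hoffstein, K{\i}ral and Lee \cite[Theorem~1.2]{DHKL}, who showed that
\begin{equation}\label{old}
G_M^\pm(x)-g^\pm(x)\ll_\epsilon (Mq)^\epsilon M^{-\frac14}q^{\frac14}
\prod_{\substack{p\mid(q,M)\\ p^2\mid q}}p^{\frac12}.
\end{equation}
An independent proof is due to Sun \cite{Su}; as described in \cite{DHKL}, it treats square-free $q$ and has a slightly weaker dependence on $q$. The companion conjecture on the Gaussian distribution of the symbols is the subject of the recent preprint \cite{KL}.

We prove \eqref{old} without the product over primes.

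\begin{thm}\label{main}
Let $\epsilon>0$. For every level $q$, every $f$ as above, every $M\in\NN$ and every $x\in[0,1]$,
\[
G_M^\pm(x)=g^\pm(x)+\mathcal O_\epsilon\big((Mq)^\epsilon M^{-\frac14}q^{\frac14}\big).
\]
The implied constant depends on $\epsilon$ alone.
\end{thm}

Much of the work in \cite{DHKL} goes into the dual side of a functional equation for additive twists. The additive character is expanded in Dirichlet characters, each twist of $f$ is decomposed into newforms, and the pieces are followed through Atkin--Lehner--Li operators. Our simplification is that the dual coefficients never have to be identified. It is enough to know that their root mean square $B(n)$ is multiplicative away from the level and satisfies the ``trivial'' bound $B(n)\ll n$ with an \emph{absolute} constant. That bound follows in a few lines from the fact that $f$ and its translates under $\SL_2(\ZZ)$ have the same Petersson norm (Proposition~\ref{trivial}). We also use Fourier analysis on $\ZZ/M\ZZ$ in place of a smoothing of $[0,x]$, which removes the need for a convexity bound for individual symbols. No Dirichlet characters or contour shifts occur in the proof.

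Several ideas come from earlier work. The overall plan, in which a sum over an arithmetic progression is balanced against a dual sum of Kloosterman sums, is that of \cite{DHKL}. Cutting a period integral in two goes back to Hecke, and Assing and Corbett \cite{AC} express the dual side of Voronoi summation through the expansion at another cusp, as we do. The root mean square over the cusps of one denominator, and its factorization, appear in the work of Nelson, Pitale and Saha \cite[Section~3.4]{NPS}, who obtain much finer information by local representation theory. Our identity \eqref{mass} is a classical form of the invariance of the norm on the local Whittaker model. We do not use any result of these papers.

\subsection{Outline of the proof of Theorem~\ref{main}}
Both symbols are read off from the Eichler integral $F$ of $f$. In Section~\ref{s:expr} we express their averages through the discrete Fourier coefficients $\alpha_{k,M}$ of $a\mapsto F(a/M)$. We then replace $F(a/M)$ by $F(a/M+iy)$. Section~\ref{s:cusps} shows that this changes $\alpha_{k,M}$ by at most about $(Mqy)^{1/2}$. In Section~\ref{s:asym} the Fourier series of $F$ at height $y$ gives the main term, with an error of about $M^{-1}y^{-1/2}$. The two errors agree for $y=M^{-3/2}q^{-1/2}$, and in Section~\ref{s:proof} we sum over $k$.

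\section{A finite Fourier expansion of $G_M^\pm(x)$}\label{s:expr}

For $z\in\bH\cup\QQ$ put $F(z)=2\pi i\int_{i\infty}^z f(w)\,dw$. This function has period $1$, and
\begin{equation}\label{Fseries}
F(z)=\sum_{n\ge1}\frac{a(n)}{n}e(nz)\qquad(z\in\bH).
\end{equation}
Since $\langle r\rangle^+=\Re F(r)$ and $\langle r\rangle^-=i\Im F(r)$, we have $G_M^+=\Re G_M$ and $G_M^-=i\Im G_M$, where
\[
G_M(x)=\frac1M\sum_{0\le a\le Mx}F\Big(\frac aM\Big).
\]
Fourier inversion on $\ZZ/M\ZZ$ gives the exact formula
\begin{equation}\label{inversion}
G_M(x)=\sum_{-M/2<k\le M/2}\alpha_{k,M}\,w_k,
\end{equation}
in which
\[
\alpha_{k,M}=\frac1M\sum_{a\bmod M}F\Big(\frac aM\Big)e\Big(-\frac{ka}M\Big),
\qquad
w_k=\frac1M\sum_{0\le a\le Mx}e\Big(\frac{ka}M\Big).
\]

\begin{lem}\label{weights}
For $|k|\le M/2$ we have $w_k=\int_0^xe(kt)\,dt+\mathcal O(1/M)$. In particular $w_k\ll 1/(1+|k|)$.
\end{lem}

\begin{proof}
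Let $x'=(\lfloor Mx\rfloor+1)/M$, so that $|x'-x|\le1/M$ and $w_0=x'$. For $k\ne0$, summing the geometric series gives
\[
w_k=\frac{2\pi ik/M}{e(k/M)-1}\int_0^{x'}e(kt)\,dt.
\]
The first factor is $1+\mathcal O(|k|/M)$, the integral is $\mathcal O(1/|k|)$, and replacing $x'$ by $x$ changes the integral by at most $1/M$.
\end{proof}

\section{Properties of the expansions of $f$ at the cusps}\label{s:cusps}

\subsection{Notations and classical results}
We write $\tau(n)$ for the number of divisors of $n$, and $\ell\mid q^\infty$ if every prime factor of $\ell$ divides $q$. A star restricts a sum to invertible residues, and a bar denotes the inverse of a residue. Implied constants depend at most on $\epsilon$, a small positive number whose value may change from line to line. For a real matrix $\gamma$ of positive determinant with bottom row $(c,u)$, we set $(g|\gamma)(z)=\det(\gamma)(cz+u)^{-2}g(\gamma z)$.

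We quote the following three results, and nothing else.

\smallskip
\noindent\emph{Newforms} (\cite{AL}, \cite[Th\'eor\`eme~8.2]{De}). The coefficients $a(n)$ are real and multiplicative, $f|T_m=a(m)f$ for $(m,q)=1$, and
\begin{equation}\label{deligne}
|a(n)|\le\tau(n)n^{\frac12}\le2n\quad(n\ge1),\qquad |a(\ell)|\le1\quad(\ell\mid q^\infty).
\end{equation}

\noindent\emph{Weil's bound} (\cite[Corollary~11.12]{IK}). For $m,n\in\ZZ$ and $c\in\NN$,
\begin{equation}\label{weil}
\bigg|\ \sumst_{u\bmod c}e\Big(\frac{mu+n\bar u}{c}\Big)\bigg|\le\tau(c)(m,n,c)^{\frac12}c^{\frac12}.
\end{equation}

\noindent\emph{Rankin's theorem} (\cite[Theorem~1]{Ra}). For each $q$ there is a constant $C_q>0$ such that every non-zero weight $2$ cusp form $g(z)=\sum_{\nu\in q^{-1}\NN}c(\nu)e(\nu z)$ for the principal congruence subgroup $\Gamma(q)$ satisfies
\begin{equation}\label{rankin}
\sum_{\nu\le X}|c(\nu)|^2\sim C_q\|g\|^2X^2\qquad(X\to\infty).
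\end{equation}
Here $\|g\|^2=\int_{\Gamma(q)\backslash\bH}|g(x+iy)|^2\,dx\,dy$. We need neither the value of $C_q$ nor any uniformity in \eqref{rankin}.

\subsection{The Fourier coefficients at the cusps of denominator $d$}
For the rest of this section fix $d\in\NN$, and put
\[
h=\frac{q}{(d,q)},\qquad D=dh=\operatorname{lcm}(d,q).
\]
If $\sigma,\sigma'\in\SL_2(\ZZ)$ have bottom rows $(c,u)$ and $(c',u')$, then $\sigma'\sigma^{-1}$ has lower left entry $c'u-cu'$. Therefore
\begin{equation}\label{coset}
f|\sigma=f|\sigma'\qquad\text{whenever }c'u\equiv cu'\pmod q.
\end{equation}
For $(u,D)=1$ let $f_u=f|\sigma$, where $\sigma\in\SL_2(\ZZ)$ has bottom row $(d,u)$. By \eqref{coset}, $f_u$ depends only on $u\bmod h$. Every unit modulo $h$ lifts to a unit modulo $D$, so we may regard $u$ as an element of $(\ZZ/h\ZZ)^\times$. Moreover $f_u(z+h)=f_{u+dh}(z)=f_u(z)$. We can thus define $b_u(n)$ and $B(n)\ge0$ by
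\[
f_u(z)=\frac1h\sum_{n\ge1}b_u(n)e\Big(\frac{nz}h\Big),\qquad
B(n)^2=\frac1{\varphi(h)}\ \sumst_{u\bmod h}|b_u(n)|^2.
\]

\begin{lem}\label{hecke}
If $(m,nq)=1$, then $B(mn)=|a(m)|B(n)$.
\end{lem}

\begin{proof}
Since $(m,q)=1$, the matrices
\[
\delta_{t,j}=\begin{pmatrix}m/t&qj\\0&t\end{pmatrix}\qquad(t\mid m,\ 0\le j<t)
\]
represent the orbits of $\SL_2(\ZZ)$, acting on the left, on the integral matrices of determinant $m$. Also $\sum_{t,j}f|\delta_{t,j}=f|T_m=a(m)f$.

Let $\sigma$ have bottom row $(d,u)$, with $(u,D)=1$. Right multiplication by $\sigma$ permutes the orbits. Hence $\delta_{t',j'}\sigma=\sigma'\delta_{t,j}$ with $\sigma'\in\SL_2(\ZZ)$, where $(t',j')\mapsto(t,j)$ is a bijection. The matrices $\delta_{t,j}$ are diagonal modulo $q$, so the bottom row of $\sigma'$ is congruent modulo $q$ to $t't\bar m\cdot(d,\,um\bar t^{\,2})$. By \eqref{coset} we get $f|\sigma'=f_{um\bar t^{\,2}}$, and so
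\[
a(m)f_u(z)=\sum_{t,j}\big(f_{um\bar t^{\,2}}\big|\delta_{t,j}\big)(z)
=\frac1h\sum_{t\mid m}\frac mt\sum_{r\ge1}b_{um\bar t^{\,2}}(tr)\,e\Big(\frac{(m/t)rz}{h}\Big).
\]
In the last step the sum over $j$ has selected the coefficients with index divisible by $t$, because $q/h$ is an integer prime to $t$.

As $(m,n)=1$, only $t=m$ contributes to the coefficient of $e(nz/h)$. Thus $a(m)b_u(n)=b_{u\bar m}(mn)$, and we take the mean square over $u$.
\end{proof}

The next proposition supplies the uniformity in the level.

\begin{prop}\label{trivial}
We have $B(n)\le3n$ for all $n\ge1$.
\end{prop}

\begin{proof}
The group $\Gamma(q)$ is normal in $\SL_2(\ZZ)$, so each $f_u$ is a cusp form for $\Gamma(q)$ with $\|f_u\|=\|f\|$. Apply \eqref{rankin} to $f$, and then to each $f_u$ with $X/h$ in place of $X$. With $\kappa=C_q\|f\|^2$, this gives
\[
\sum_{n\le X}a(n)^2\sim\kappa X^2,\qquad\sum_{n\le X}B(n)^2\sim\kappa X^2.
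\]
By partial summation, $\sum a(n)^2n^{-s}$ and $\sum B(n)^2n^{-s}$ converge for real $s>2$, and both are asymptotic to $2\kappa/(s-2)$ as $s\to2^+$. By multiplicativity and Lemma~\ref{hecke}, they share the factor $\sum_{(m,q)=1}a(m)^2m^{-s}$. Cancelling it, we find that
\[
\frac{\sum_{\ell\mid q^\infty}B(\ell)^2\ell^{-s}}{\sum_{\ell\mid q^\infty}a(\ell)^2\ell^{-s}}\longrightarrow1\qquad(s\to2^+).
\]
Monotone convergence and \eqref{deligne} now give
\begin{equation}\label{mass}
\sum_{\ell\mid q^\infty}\frac{B(\ell)^2}{\ell^2}=\sum_{\ell\mid q^\infty}\frac{a(\ell)^2}{\ell^2}\le\zeta(2)<\frac94.
\end{equation}
Finally, if $n=\ell m$ with $\ell\mid q^\infty$ and $(m,q)=1$, then $B(n)=|a(m)|B(\ell)\le2m\cdot\frac32\ell$.
\end{proof}

\subsection{Moving away from the cusps}
We now estimate the effect of raising all the cusps of denominator $d$ to height $y$.

\begin{prop}\label{raise}
For $k\in\ZZ$ and $0<y\le1$,
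\[
E_d(k,y):=\sumst_{a\bmod d}\Big(F\Big(\frac ad+iy\Big)-F\Big(\frac ad\Big)\Big)e\Big(-\frac{ka}d\Big)
\ll(dq)^\epsilon(d^3qy)^{\frac12}.
\]
\end{prop}

\begin{proof}
Let $(u,D)=1$ and $\sigma=\left(\begin{smallmatrix}a&*\\d&u\end{smallmatrix}\right)\in\SL_2(\ZZ)$, so that $a\equiv\bar u\pmod d$. The matrix $\sigma$ sends $i\infty$ to $a/d$, and it sends $z=-u/d+i/(d^2y)$ to $a/d+iy$. Consequently
\[
F\Big(\frac ad+iy\Big)-F\Big(\frac ad\Big)=2\pi i\int_{i\infty}^zf_u(w)\,dw
=\sum_{n\ge1}\frac{b_u(n)}{n}e\Big(-\frac{nu}D\Big)e^{-2\pi n/(dDy)}.
\]
As $u$ runs over the units modulo $D$, each unit $a\bmod d$ occurs $\varphi(D)/\varphi(d)$ times. Hence
\begin{equation}\label{dual}
E_d(k,y)=\sum_{n\ge1}\frac{K(n)}ne^{-2\pi n/(dDy)},
\end{equation}
where
\[
K(n)=\frac{\varphi(d)}{\varphi(D)}\ \sumst_{u\bmod D}b_u(n)\,e\Big(-\frac{nu+kh\bar u}{D}\Big).
\]

Write $d=d_1d_2$, where $d_1$ is the largest divisor of $d$ prime to $h$. Then $D$ is the product of the coprime integers $d_1$ and $d_2h$. A prime $p$ dividing $d_2h$ divides $h$, so $\ord_p(q)>\ord_p(d)$ and $\ord_p(D)=\ord_p(q)$. This shows that
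\begin{equation}\label{divides}
d_2h\mid q.
\end{equation}
Since $b_u(n)$ depends only on $u\bmod h$, the Chinese remainder theorem factors the sum in $K(n)$ as
\[
\sumst_{u\bmod d_1}e\Big(-\frac{\overline{d_2h}\,(nu+kh\bar u)}{d_1}\Big)\ \cdot
\sumst_{u\bmod d_2h}b_u(n)\,e\Big(-\frac{\overline{d_1}\,(nu+kh\bar u)}{d_2h}\Big).
\]
We bound the first factor by \eqref{weil}. By Cauchy--Schwarz, the second has absolute value at most $\varphi(d_2h)B(n)$. As $\varphi(d)\varphi(d_2h)/\varphi(D)=\varphi(d_2)\le d_2$, we obtain
\[
|K(n)|\le\tau(d)(dd_2)^{\frac12}(n,d)^{\frac12}B(n).
\]
Insert this in \eqref{dual}, and use $e^{-t}\ll t^{-\frac12-\epsilon}$ for $t>0$. By \eqref{divides} we have $dd_2\cdot dD=d^3d_2h\le d^3q$, and therefore
\[
E_d(k,y)\ll\tau(d)(dD)^\epsilon(d^3qy)^{\frac12}\sum_{n\ge1}\frac{(n,d)^{\frac12}B(n)}{n^{\frac32+\epsilon}}.
\]
Write $n=\ell m$ with $\ell\mid D^\infty$ and $(m,D)=1$. Then $(n,d)\le\ell$, while Lemma~\ref{hecke}, Proposition~\ref{trivial} and \eqref{deligne} give $B(n)\le3\ell\,\tau(m)m^{\frac12}$. The last sum is thus at most
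\[
3\sum_{\ell\mid D^\infty}\frac1{\ell^{\epsilon}}\sum_{m\ge1}\frac{\tau(m)}{m^{1+\epsilon}}
=3\,\zeta(1+\epsilon)^2\prod_{p\mid D}(1-p^{-\epsilon})^{-1}\ll D^\epsilon.
\]
Since $D\le dq$, the proposition follows.
\end{proof}

\section{The asymptotics of $\alpha_{k,M}$}\label{s:asym}

Put $c_k=a(k)/k$ for $k\ge1$, and $c_k=0$ for $k\le0$.

\begin{prop}\label{asym}
For $|k|\le M/2$ we have
\[
\alpha_{k,M}=c_k+\mathcal O\big((Mq)^\epsilon M^{-\frac14}q^{\frac14}\big).
\]
\end{prop}

\begin{proof}
Let $0<y\le1$. By \eqref{Fseries} and orthogonality,
\[
\frac1M\sum_{a\bmod M}F\Big(\frac aM+iy\Big)e\Big(-\frac{ka}M\Big)=\sum_{n\equiv k\bmod M}c_ne^{-2\pi ny}.
\]
Writing each $a/M$ in lowest terms, we see that the left side equals
\[
\alpha_{k,M}+\frac1M\sum_{d\mid M}E_d(k,y)=\alpha_{k,M}+\mathcal O\big((Mq)^\epsilon(Mqy)^{\frac12}\big),
\]
by Proposition~\ref{raise}.

On the right side we have $c_n\ll n^{-\frac12+\epsilon}$ for $n\ge1$, by \eqref{deligne}. The term $n=k$ is $c_k+\mathcal O(M^\epsilon y^{\frac12})$, because $1-e^{-2\pi ky}\ll(ky)^{\frac12}$ for $k\ge1$. Every other non-zero term has $n=k+jM\ge jM/2$ with $j\ge1$, and is $\ll n^{-\frac12+\epsilon}(ny)^{-\frac12-2\epsilon}$. Together these terms contribute
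\[
\ll y^{-\frac12-2\epsilon}\sum_{j\ge1}(jM)^{-1-\epsilon}\ll M^{-1}y^{-\frac12-2\epsilon}.
\]
Altogether,
\[
\alpha_{k,M}-c_k\ll(Mq)^\epsilon(Mqy)^{\frac12}+M^{-1}y^{-\frac12-2\epsilon},
\]
and we choose $y=M^{-\frac32}q^{-\frac12}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

By Lemma~\ref{weights}, $\sum_{|k|\le M/2}|w_k|\ll\log(2M)$. Substituting Proposition~\ref{asym} in \eqref{inversion} therefore gives
\[
G_M(x)=\sum_{1\le k\le M/2}\frac{a(k)}k\,w_k+\mathcal O\big((Mq)^\epsilon M^{-\frac14}q^{\frac14}\big).
\]
We replace $w_k$ by $\int_0^xe(kt)\,dt$ and then extend the sum to all $k\ge1$. By Lemma~\ref{weights} and \eqref{deligne}, the error in doing so is
\[
\ll\frac1M\sum_{1\le k\le M/2}k^{-\frac12+\epsilon}+\sum_{k>M/2}k^{-\frac32+\epsilon}\ll M^{-\frac12+\epsilon}.
\]
Hence
\[
G_M(x)=\frac1{2\pi i}\sum_{k\ge1}\frac{a(k)(e(kx)-1)}{k^2}+\mathcal O\big((Mq)^\epsilon M^{-\frac14}q^{\frac14}\big).
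\]
The $a(k)$ are real, so the real part of the main term is $g^+(x)$, and $i$ times its imaginary part is $g^-(x)$. Since $G_M^+=\Re G_M$ and $G_M^-=i\Im G_M$, both cases of the theorem follow. \qed

\begin{thebibliography}{99}

\bibitem{AC}
E.~Assing and A.~Corbett, \emph{Vorono\"{\i} summation via switching cusps}, arXiv:1904.02025.

\bibitem{AL}
A.~O.~L. Atkin and J.~Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem{BFKMMS}
V.~Blomer, \'E.~Fouvry, E.~Kowalski, Ph.~Michel, D.~Mili\'cevi\'c and W.~Sawin, \emph{The second moment theory of families of $L$-functions}, arXiv:1804.01450.

\bibitem{De}
P.~Deligne, \emph{La conjecture de Weil.~I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{43} (1974), 273--307.

\bibitem{DHKL}
N.~Diamantis, J.~Hoffstein, E.~M. K{\i}ral and M.~Lee, \emph{Additive twists and a conjecture by Mazur, Rubin and Stein}, J. Number Theory \textbf{209} (2020), 1--36.

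\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, Providence, RI, 2004.

\bibitem{KL}
T.~Kim and J.~Lee, \emph{Fixed denominator central limit theorems}, arXiv:2612.32020.

\bibitem{MR}
B.~Mazur and K.~Rubin, \emph{Arithmetic conjectures suggested by the statistical behavior of modular symbols}, arXiv:1910.12798.

\bibitem{NPS}
P.~D. Nelson, A.~Pitale and A.~Saha, \emph{Bounds for Rankin--Selberg integrals and quantum unique ergodicity for powerful levels}, J. Amer. Math. Soc. \textbf{27} (2014), 147--191.

\bibitem{PR}
Y.~N. Petridis and M.~S. Risager, \emph{Arithmetic statistics of modular symbols}, Invent. Math. \textbf{212} (2018), 997--1053.

\bibitem{Ra}
R.~A. Rankin, \emph{Contributions to the theory of Ramanujan's function $\tau(n)$ and similar arithmetical functions.~II. The order of the Fourier coefficients of integral modular forms}, Proc. Cambridge Philos. Soc. \textbf{35} (1939), 357--372.

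\bibitem{Su}
H.-S. Sun, \emph{A proof of the conjecture of Mazur--Rubin--Stein}, Bull. Korean Math. Soc. \textbf{58} (2021), 163--170.

\end{thebibliography}

\end{document}
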